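\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Superlinear lower bound on the number of resonances in three-dimensional chaotic hard-sphere scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fractal Weyl law predicts that the number of resonances of a chaotic scatterer in a strip grows with a power of the wave number $k$ larger than one. For hard spheres the evidence has been numerical, and the known lower bounds are sublinear. We prove a superlinear bound for the exact Dirichlet resonances of hard-sphere systems with a twofold axis through one sphere. For almost every position and radius of that sphere the count exceeds $k^{1+\beta}$ for arbitrarily large $k$. Here $\beta$ is any number below $\min\{1/3,h/(h+2\lambda)\}$, where $h$ and $\lambda$ are the entropy and the maximal expansion rate of the remaining spheres. The result applies to the tetrahedral four-sphere billiard with an arbitrarily small fifth sphere.
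\end{abstract}

\maketitle

\section{Introduction}

By Weyl's theorem \cite{Weyl}, the number of eigenfrequencies of a closed three-dimensional cavity below $k$ grows like $k^3$. An open system has complex resonances $k_j$ instead, and one counts them, with multiplicity, in a strip of width $W$:
\begin{equation}
N_W(k)=\#\{k_j:\ 0<\Real k_j\le k,\ \Imag k_j>-W\}.
\end{equation}
If the classical repeller is hyperbolic and has dimension $2d_*+1$, the fractal Weyl law \cite{Sj90,LSZ} asserts that $N_W(k)$ grows like $k^{1+d_*}$ for large $W$. Its most basic consequence is that chaos makes the growth faster than linear.

The law was tested numerically for three disks in Refs.~\cite{LSZ,SK}. Ebersp\"acher, Main and Wunner \cite{EMW} gave the first test in three dimensions. They counted zeros of a truncated semiclassical zeta function for four spheres on the vertices of a regular tetrahedron. Nonnenmacher, Sj\"ostrand and Zworski \cite{NSZ} then proved the upper bound $O(k^{1+d_*+0})$, in terms of the box dimension, for convex obstacles in any dimension. Upper bounds for narrower strips are available in two dimensions \cite{Vac,Cun,Soa}.

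Much less is known from below. The law holds for a solvable quantum map \cite{NZ}, and two convex obstacles, which are not chaotic, give linear growth \cite{Ik83,Ge}. For three or more obstacles Petkov \cite{Pe02} obtained sublinear bounds. Chaubet and Petkov \cite{CP} treated the Dirichlet problem for all analytic obstacles without eclipse. They showed that for every $s<1$ there is a $W$ with $N_W(k)\ne O(k^s)$; see also Ref.~\cite{Pe26}. We know of no superlinear lower bound for any such system.

We consider closed balls $B_1,\dots,B_J\subset\mathbb R^3$, $J\ge3$, whose union is invariant under the rotation $\iota$ by $\pi$ about an axis. We add a ball $B_0$ centered on the axis. It is called \emph{admissible} if the $J+1$ balls are disjoint and the convex hull of any two meets no third one. Admissible balls form an open set in the plane with coordinates center and radius. From now on $N_W$ counts the poles of the Dirichlet resolvent outside $B_0\cup\dots\cup B_J$. Two constants of the repeller of $B_1,\dots,B_J$ alone enter the result:
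\begin{equation}
h=\lim_{L\to\infty}\frac{\ln\#\{\text{periodic orbits of length}\le L\}}{L}>0,\qquad
\lambda=\limsup_{m\to\infty}\max_x\frac{\ln\|D\mathcal B^m(x)\|}{L_m(x)} .
\end{equation}
Here $\mathcal B$ is the billiard map, $x$ runs over this repeller, and $L_m(x)$ is the length of the first $m$ flights.

\begin{theorem}
Let $Q$ be a compact set of admissible balls, and let
\[
0<\beta<\beta_0:=\min\Big\{\frac13,\frac{h}{h+2\lambda}\Big\}.
\]
(a) For every $\varepsilon>0$ there is a $W$ such that, for each sufficiently large $k$,
\begin{equation}
N_W(k)\ge k^{1+\beta}\label{eq:main}
\end{equation}
holds for all $B_0\in Q$ outside a $k$-dependent set of measure at most $\varepsilon$.

(b) There is a $W$ such that, for almost every $B_0\in Q$, inequality \eqref{eq:main} holds for arbitrarily large $k$.
\end{theorem}

The symmetry forces exponentially many periodic orbits through one point of $\partial B_0$. A complex radius turns $B_0$ into a mirror that reflects only near this point. The symmetric orbits then decouple, and each contributes its own zeros. The maximum principle carries this information back to real spheres.

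Several ingredients have earlier sources. Complex parameters were used to prove generic lower bounds on resonances by Christiansen and by Christiansen and Hislop \cite{Chr}, for potentials and large discs. Gaussian profiles from complex displacements go back to Deschamps \cite{Des}. The construction of symmetric orbits is standard for reversible systems \cite{Dev}.

Section~\ref{sec:cl} sorts the periodic orbits. Section~\ref{sec:det} derives a cycle expansion of the exact determinant with a very small error, and Sec.~\ref{sec:pin} evaluates it for a complex sphere. Section~\ref{sec:res} completes the proof and treats the tetrahedron. Open questions are collected in Sec.~\ref{sec:sum}.

\section{Symmetric orbits of the repeller}\label{sec:cl}

It suffices to work in a small open neighborhood $U$ of one admissible reference ball. Throughout, $k$ is large and real, and
\[
n=\ln k,\qquad H=n^2 .
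\]
Positive constants $C,c$ may change from line to line. They do not depend on $k$, on the ball in $U$, or on the orbit considered.

\subsection{Symbolic dynamics}

We use the following standard facts \cite{Ik88,PS}. Every bi-infinite sequence of balls without immediate repetition is the itinerary of exactly one orbit. These orbits are uniformly non-grazing and depend continuously on the balls. Two orbits whose itineraries agree at the positions $|j|\le m$ are $O(\ee^{-cm})$ apart at position $0$.

For a word $b=b_1\dots b_m$ in the letters $1,\dots,J$ put $b^*=\iota(b_m)\dots\iota(b_1)$. The cyclic itinerary $0b0b^*$ is invariant under $\iota$ combined with time reversal about either letter $0$. By uniqueness, \emph{both reflections on $B_0$ occur on the axis}. Let $L(b)=L(b^*)$ be half the length of this orbit.

An orbit segment with itinerary $0b0$ is called an \emph{excursion}. By the exponential closeness just recalled, its length is $L(b)+O(1)$. Adding a bounded number of letters to a word, or closing it to a cycle, also changes lengths by $O(1)$. Therefore
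\begin{equation}
\#\{b:\ L(b)\le L\}=\ee^{(h+o(1))L},\label{eq:count}
\end{equation}
and the same holds if a beginning and an end of $b$ are prescribed.

Orbits with itinerary $b^*0b$, where $b$ is infinite, also meet $B_0$ on the axis. For the reference ball, choose among them one whose change of unit velocity at $B_0$ has the largest modulus $\Delta_*>0$. Let $x_*$ be its reflection point and $e$ the outer normal there. With the origin on the axis, we parametrize $U$ by $(a,r)$: the ball $B_0$ has radius $r$ and center $(a-r)e$, and $x_*=ae$.

Reflection at $x_*$ sends a velocity $\omega$ to $-\iota\omega$. Hence every orbit through $x_*$ is symmetric.

\subsection{Three classes of cycles}

Fix numbers $\beta<\beta_1<\beta_2<\beta_3<\beta_0$. Since $\beta_3(1+2\lambda/h)<1$, there are $\lambda'>\lambda$ and $s<1$ with $s-2\lambda'\beta_2/h>\beta_3$. Put
\begin{equation}
L_2=\beta_2n/h,\qquad \delta=\ee^{-\lambda'L_2},\qquad \sigma_0=k^s,
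\qquad\text{so that}\qquad \sigma_0\delta^2\ge k^{\beta_3+c}.\label{eq:scales}
\end{equation}

Let $w$ be a closed word of length $|w|=m$ in the letters $0,\dots,J$. Its periodic orbit has length $L_w\asymp m$. Let $\omega_j$ be the unit velocity after the $j$th reflection and $\Delta_j=\omega_j-\omega_{j-1}$. Define
\begin{equation}
\Psi=\sum_{j:\,w_j=0}e\cdot\Delta_j,\qquad
\Xi=\sum_{j:\,w_j=0}\big(|\Delta_j|-e\cdot\Delta_j\big),\label{eq:PsiXi}
\end{equation}
and write $\Psi_w,\Xi_w$ for the values on the orbit. The normal at a reflection is $\Delta_j/|\Delta_j|$, so each term of $\Xi_w$ is comparable to the squared distance of the reflection point from $x_*$. We distinguish three classes:
\begin{itemize}
\item[I.] Some reflection on $B_0$ is farther than $\delta$ from $x_*$. Then $\Xi_w\ge c\delta^2$.
\item[II.] The word is not in class I and contains an excursion with $L(b)\le L_2$.
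\item[III.] All other words, including those without the letter $0$.
\end{itemize}
Let $\cP$ be the set of primitive words of class II, up to cyclic shift.

\begin{lemma}\label{lem:cl}
For small $U$ there are constants $\gamma_1>\gamma_2>0$ such that the following holds for large $k$.

(i) Every $w\in\cP$ has $L_w\le2L_2$ and meets $B_0$ once or twice, exactly at $x_*$. We have $\#\cP\le k^{\beta_2+o(1)}$, and at most $k^{\beta+o(1)}$ elements of $\cP$ have $L_w\le\beta n/h$.

(ii) In class III, $n\Psi_w\le\gamma_2L_w$.

(iii) At least $k^{\beta_1-o(1)}$ elements of $\cP$ satisfy $n\Psi_w\ge\gamma_1L_w$.
\end{lemma}

\begin{proof}
(i) Let an excursion $0b0$ with $L(b)\le L_2$ end within $\delta$ of $x_*$. The orbit and its rotated time reverse then leave $B_0$ at phase-space distance $O(\delta)$, and the latter continues with $b^*0$.

Take $\lambda<\lambda''<\lambda'$ and $m_0$ such that $\|D\mathcal B^{m_0}\|\le\ee^{\lambda''L_{m_0}}$ in a neighborhood of the repeller of $B_1,\dots,B_J$. An excursion stays well inside this neighborhood, except for boundedly many reflections at its ends. The distance between the two orbits therefore remains $O(\delta\ee^{(\lambda''+o(1))L_2})=o(1)$ until the return to $B_0$. So the original orbit also continues with $b^*0$.

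By induction its itinerary is $0b0b^*$ repeated. Its reflections on $B_0$ lie on the axis and close to $x_*$, hence at $x_*$. The counts follow from Eq.~\eqref{eq:count} and $L_w\ge L(b)$.

(ii) Put $\gamma_1=(1-\eta)h\Delta_*/\beta_1$ and $\gamma_2=(1+2\eta)h\Delta_*/\beta_2$, with $\eta>0$ so small that $\gamma_1>\gamma_2$. Consider reflections on $B_0$ in class III as $k\to\infty$ and $U$ shrinks. Any limiting orbit meets the reference ball only once, at $x_*$, and is therefore symmetric. By compactness, $|\Delta_j|\le(1+\eta)\Delta_*$ at all these reflections if $U$ is small and $k$ is large. A word of class III has at most $L_w/(L_2-C)$ of them.

(iii) Let $u$ be a fixed, sufficiently long beginning of the infinite word that defines $\Delta_*$. If $b$ begins with $u$ and ends with $u^*$, then by continuity both reflections of $0b0b^*$ on $B_0$ occur at $x_*$ and have $|\Delta_j|\ge(1-\eta)\Delta_*$. There are $k^{\beta_1-o(1)}$ such words with $L(b)\le\beta_1n/h$, and each cycle arises from at most two.
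\end{proof}

\section{Cycle expansion of the exact determinant}\label{sec:det}

\subsection{The multiple-scattering determinant}

For $p\ne q$ let $M_{qp}$ map a function $\varphi$ on $\partial B_p$ to the restriction to $\partial B_q$ of the outgoing wave outside $B_p$ with boundary values $-\varphi$. Put $M_{pp}=0$. At wave number $k+\zeta$ define
\[
Z(\zeta)=\det(1-M).
\]
For any fixed $W$ and large $k$, this function is holomorphic for $|\Real\zeta|\le n^7$ and $-W\le\Imag\zeta\le2H$. Its zeros are the resonances, with multiplicity (Ref.~\cite{NSZ}, Sec.~6; for spheres see also Ref.~\cite{HWG}). It has none in $\Imag\zeta>0$.

The resolvent bound for a single non-trapping obstacle \cite{DZ} and interior regularity give trace-norm bounds in this region, with an exponent $p_0$ independent of $W$:
\begin{equation}
\ln|Z|\le\|M\|_1\le k^{p_0},\qquad
\|M\|_1\le k^{p_0}\ee^{-c\Imag\zeta}\quad\text{if }\Imag\zeta\ge1.\label{eq:apriori}
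\end{equation}
The second bound expresses finite propagation speed. At a wave number with imaginary part $y\ge1$, the resolvent between two sets at distance $D$ gains a factor $\ee^{-yD}$.

For $\Imag\zeta\ge H/2$ we can thus expand
\begin{equation}
\ln Z=-\sum_w\frac{t_w}{|w|},\qquad t_w=\tr\big(M_{w_1w_m}\cdots M_{w_3w_2}M_{w_2w_1}\big),\label{eq:cycle}
\end{equation}
where $w$ runs over closed words with a marked first letter.

\subsection{Scattering by one sphere}

Let $f(\kappa,\omega,\omega')$ be the scattering amplitude of the unit ball at wave number $\kappa$. Let $\theta$ be the angle between the incoming direction $\omega'$ and the outgoing direction $\omega$, so that $|\omega-\omega'|=2\sin(\theta/2)$. The next lemma says that geometrical optics is accurate almost down to the size of the creeping waves. This scale is well known \cite{Nu,BLR}; we prove the form needed here.

\begin{lemma}\label{lem:one}
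Fix $0<\mu<1/3$ and $\theta_0>0$. There is a finite sum $\alpha=\sum_{l\le k/C}\alpha_l(\omega,\omega')\kappa^{-l}$, holomorphic in a fixed complex neighborhood of $\{\theta\ge\theta_0\}$ and equal there to $1+O(1/k)$ for $|\kappa|\asymp k$, such that
\begin{equation}
f=-\tfrac12\,\ee^{-\ii\kappa|\omega-\omega'|}\big(\alpha+O(\ee^{-ck^\mu})\big)\label{eq:f}
\end{equation}
for real directions with $\theta\ge\theta_0$, $\Real\kappa\asymp k$ and $|\Imag\kappa|\le k^\mu/2$.
\end{lemma}

\begin{proof}
Put $\Lambda=k^\mu$. We bound $f$ on the line $\Imag\kappa=-\Lambda$, approximate it on $\Imag\kappa=\Lambda$, and interpolate.

\emph{Lower line.} The partial-wave series is
\[
f=\frac1{\ii\kappa}\sum_{\nu=1/2,\,3/2,\dots}\nu\,(S_\nu-1)P_{\nu-1/2}(\cos\theta),\qquad
S_\nu=-\frac{H^{(2)}_\nu(\kappa)}{H^{(1)}_\nu(\kappa)} .
\]
For $\Real\nu\ge0$ and $|\Imag\nu|,|\Imag\kappa|\le\Lambda$ the function $S_\nu$ has no poles, and
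\begin{equation}
\ln|S_\nu|\le2\sin\phi\,\Imag\kappa-2\phi\Imag\nu+o(\Lambda),\qquad
\phi=\arccos\min\Big\{1,\frac{\Real\nu}{\Real\kappa}\Big\}.\label{eq:S}
\end{equation}
For $|\nu|\le k^{1/3}$ this follows from Hankel's expansion. Otherwise it follows from Olver's uniform Airy expansion, which holds for complex order \cite{Ol}, in three regimes:
\begin{itemize}
\item Below the turning point, $|S_\nu|\asymp\exp\{2\Imag[\sqrt{\kappa^2-\nu^2}-\nu\arccos(\nu/\kappa)]\}$, and we linearize the exponent in the imaginary parts.
\item For $\nu-\kappa=O(k^{1/3})$ the Airy variable has imaginary part $O(\Lambda k^{-1/3})=o(1)$. It avoids the zeros of the denominator, so $S_\nu=O(1)$.
\item Above the turning point $S_\nu=O(1)$, and $S_\nu-1=O(\ee^{-c\Real\nu})$ for $\Real\nu\ge2|\kappa|$.
\end{itemize}

Now let $\Imag\kappa=-\Lambda$. We insert Mehler's formula
\[
P_{\nu-1/2}(\cos\theta)=\frac{\sqrt2}\pi\int_\theta^\pi\frac{\sin\nu t\,\dd t}{\sqrt{\cos\theta-\cos t}},
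\]
whose weight has bounded mass, and use that the Abel sum $\sum\nu\sin\nu t$ vanishes. It remains to bound the Abel sums $\sum\nu S_\nu\ee^{-\ii\nu t'}$ for $t'\in\{t,2\pi-t\}$ and $\theta\le t\le\pi$.

Let $\nu_0$ be the integer nearest to $\Real\kappa\cos(t/2)$. By Eq.~\eqref{eq:S}, the terms with $\nu<\nu_0$ add up to at most $\ee^{-2\Lambda\sin(t/2)+o(\Lambda)}$. Following Watson, we write the remaining sum as the integral of $\nu S_\nu\ee^{-\ii\nu t'}/(1+\ee^{-2\pi\ii\nu})$ around the half-strip $\Real\nu\ge\nu_0$, $|\Imag\nu|\le\Lambda$. There $0\le\phi\le t/2+o(1)$. With $y=\Imag\nu$, the logarithm of the modulus of the integrand is at most
\[
-2\Lambda\sin\phi+(t'-2\phi)y-2\pi\max\{y,0\}+o(\Lambda).
\]
This is at most $-2\Lambda\sin(t/2)+o(\Lambda)$ on all three sides. On the vertical side $\phi=t/2+o(1)$. On the upper side $t'-2\pi\le-t$. On the lower side we use $t'\ge t$ and the fact that $\phi-\sin\phi$ increases.

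Beyond $\Real\nu=2|\kappa|$ we replace $S_\nu$ by $1$ and turn the two rays vertically away from the real axis, where the integrand decays exponentially. Altogether
\begin{equation}
\big|f\,\ee^{\ii\kappa|\omega-\omega'|}\big|\le\ee^{o(\Lambda)}\qquad(\Imag\kappa=-\Lambda).\label{eq:lower}
\end{equation}

\emph{Upper line.} Let $\Imag\kappa=\Lambda$ and $u_{\rm in}=\ee^{\ii\kappa\omega'\cdot x}$. Let $u$ be the decaying exterior solution that equals $u_{\rm in}$ on the sphere. With $\partial_\perp$ the outer normal derivative, Green's formula gives
\begin{equation}
f=\frac1{4\pi}\int_{|x|=1}\ee^{-\ii\kappa\omega\cdot x}\,\partial_\perp(u-u_{\rm in})\,\dd S.\label{eq:green}
\end{equation}
Let $\chi_1$ be a cutoff equal to $1$ near the ball. Finite propagation speed, applied to $u-\chi_1u_{\rm in}$, gives $|\partial_\perp u|\le\ee^{-\Lambda\omega'\cdot x+o(\Lambda)}$. So the complement of any fixed cap around the specular point $x_0=(\omega-\omega')/|\omega-\omega'|$ contributes $O(\ee^{\Lambda|\omega-\omega'|-c\Lambda})$ to Eq.~\eqref{eq:green}.

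The reflection at $x_0$ is transversal. Near $x_0$ the analytic WKB construction \cite{Sj82} yields $u_0=b_0\ee^{\ii\kappa\psi}$, where $\psi$ is the reflected phase and $b_0$ an analytic symbol, with $u_0=u_{\rm in}$ on the sphere and $(\nabla^2+\kappa^2)u_0=O(\ee^{-ck})$. Outside the ball $\psi(y)\ge\omega'\cdot y$, with equality only on the sphere.

Take a cutoff $\chi_0$ supported in this neighborhood and equal to $1$ near $x_0$. Take $\chi_1$ supported so close to the ball that the support of $(1-\chi_0)\chi_1$ misses the ray arriving at $x_0$. The function
\[
u-\chi_0u_0-(1-\chi_0)\chi_1u_{\rm in}
\]
vanishes on the sphere. Up to $O(\ee^{-ck})$, its sources have size $k^C\ee^{-\Lambda\psi(y)}$ on the support of $\nabla\chi_0$, and size $k^C\ee^{-\Lambda\omega'\cdot y}$ on the support of $(1-\chi_0)\chi_1$. On these two compact sets, respectively,
\[
\psi(y)+|x_0-y|>\omega'\cdot x_0,\qquad \omega'\cdot y+|x_0-y|>\omega'\cdot x_0 .
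\]
By finite propagation speed we may therefore replace $u$ by $u_0$ on a small cap, again with error $O(\ee^{\Lambda|\omega-\omega'|-c\Lambda})$.

The rim of the cap contributes an error of the same size, and analytic stationary phase \cite{Sj82} evaluates the integral over the cap. The resulting coefficients satisfy $|\alpha_l|\le C^{l+1}l!$ in a fixed complex neighborhood. The leading amplitude is
\[
\frac1{4\pi}\cdot2\ii\kappa\sin\frac\theta2\cdot\frac{\ii\pi}{\kappa\sin(\theta/2)}=-\frac12 .
\]
This proves Eq.~\eqref{eq:f} on the upper line.

\emph{Interpolation.} Consider $\alpha+2f\ee^{\ii\kappa|\omega-\omega'|}$ on a rectangle of length $\asymp k$ between the two lines. It is $O(\ee^{-c\Lambda})$ on the top, at most $\ee^{o(\Lambda)}$ on the bottom by Eq.~\eqref{eq:lower}, and at most $\ee^{C\Lambda}$ on the sides by Eq.~\eqref{eq:S}. Seen from the middle of the rectangle, the sides have harmonic measure $o(1)$. The maximum principle for the logarithm of the modulus gives the claim.
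\end{proof}

\subsection{Cycle weights as integrals over directions}

Let $z_j$ and $R_j$ be the center and radius of the $j$th ball of a word $w$, and put $d_j=z_{j+1}-z_j$. Use polar angles $(\vartheta,\varphi)$ about $d_j$. The directions leading from this ball to the next fill the cap $\vartheta\le\arcsin[(R_j+R_{j+1})/|d_j|]$.

Consecutive caps are disjoint. Otherwise $x-y=t\omega$ and $y'-x'=t'\omega$ with $t,t'>0$, where $x,x'$ lie in the middle ball and $y,y'$ in its neighbors. Then $t'y+ty'=t'x+tx'$, which contradicts admissibility.

Enlarge each cap slightly, to $\vartheta\le\vartheta_1<\pi/2$, so that consecutive caps stay disjoint. Let $\Gamma_j$ be the contour on the complex sphere $\omega\cdot\omega=1$ on which $\vartheta$ runs from $0$ to $\vartheta_1$ and then along $\vartheta_1-\ii\tau$, $\tau\ge0$. We construct the caps and contours for the reference ball and \emph{keep them fixed} as $(a,r)$ varies. On the complex part of $\Gamma_j$, for small $U$,
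\begin{equation}
|\Imag\omega|=\sinh\tau,\qquad \Imag\omega\cdot d_j\ge(R_j+R_{j+1}+c)\sinh\tau .\label{eq:evan}
\end{equation}

For vectors $x$ from one ball to the next we have Weyl's plane-wave formula
\[
\frac{\ee^{\ii(k+\zeta)|x|}}{|x|}=\frac{\ii(k+\zeta)}{2\pi}\int_{\Gamma_j}\ee^{\ii(k+\zeta)\omega\cdot x}\,\dd\omega,\qquad \dd\omega=\sin\vartheta\,\dd\vartheta\,\dd\varphi .
\]
Together with Green's formula, it expresses each $M_{qp}$ as an integral of rank-one operators. With $\kappa_j=(k+\zeta)R_j$ we obtain the exact identity
\begin{equation}
t_w=\int\prod_j\frac{\ii\kappa_j}{2\pi}f(\kappa_j,\omega_j,\omega_{j-1})\,\ee^{-\ii(k+\zeta)z_j\cdot\Delta_j}\,\dd\omega_j .\label{eq:tw}
\end{equation}
The integrals converge absolutely by Eq.~\eqref{eq:evan}, because Eq.~\eqref{eq:green} gives, for $\Imag\kappa\ge1$,
\begin{equation}
|f|\le(k|\omega||\omega'|)^C\exp\big(|\Imag(\kappa\omega)|+|\Imag(\kappa\omega')|\big).\label{eq:crude}
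\end{equation}

We now cut the contours at $\tau=\epsilon$, for a small fixed $\epsilon$, and insert the main term of Eq.~\eqref{eq:f}. This defines
\begin{equation}
\tilde t_w=\int\ee^{\ii(k+\zeta)\Phi}\prod_j\frac{\kappa_j\,\alpha(\kappa_j,\omega_j,\omega_{j-1})}{4\pi\ii}\,\dd\omega_j,\qquad
\Phi=-\sum_j\big(z_j\cdot\Delta_j+R_j|\Delta_j|\big),\label{eq:model}
\end{equation}
where $|\Delta|$ now stands for $\sqrt{\Delta\cdot\Delta}$. Wherever the series converges we set
\[
\tilde Z=\exp\Big(-\sum_w\tilde t_w/|w|\Big).
\]

\subsection{Complex position and radius}

The weights $\tilde t_w$ are holomorphic in $(a,r)$. These parameters enter $\Phi$ through the term $-a\Psi-r\Xi$. Thus the substitution
\begin{equation}
(a,r)\longrightarrow(a+\ii\rho/k,\ r-\ii\sigma/k)\label{eq:complex}
\end{equation}
adds $\ii(\sigma\Xi-\rho\Psi)/k$ to the phase. Orbits and their classes will always refer to the real parts $(a,r)\in U$.

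\begin{lemma}\label{lem:weights}
For $|\zeta|\le n^7$, $0\le\rho\le n^2$ and $0\le\sigma\le2\sigma_0$, every word satisfies
\begin{equation}
|\tilde t_w|\le C^{|w|}\exp\big(-L_w\Imag\zeta+\rho\Psi_w-\tfrac12\sigma\Xi_w\big).\label{eq:weights}
\end{equation}
\end{lemma}

\begin{proof}
For real directions in the caps put $x_j=z_j+R_j\Delta_j/|\Delta_j|$. Then
\[
\partial\Phi/\partial\omega_j=x_{j+1}-x_j=\ell_j\omega_j+g_j,\qquad g_j\perp\omega_j,
\]
which defines $\ell_j$ and $g_j$. On the periodic orbit $\omega^c$ we have $g=0$, $\Phi=L_w$ and $\ell_j^c\ge c$. The function $\Phi$ is concave on $\mathbb R^{3m}$, and monotonicity of its gradient gives
\[
\tfrac12\sum_j(\ell_j+\ell_j^c)\,|\omega_j-\omega_j^c|^2\le\sum_j|g_j|\,|\omega_j-\omega_j^c| .
\]
Also $\ell_j\ge-C|g_j|$, because $(x_{j+1}-x_j)\cdot d_j>0$ and $\omega_j\cdot d_j\ge c$. In the Euclidean norm of $\mathbb R^{3m}$ it follows that
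\begin{equation}
\|\omega-\omega^c\|\le C\|g\|,\label{eq:coercive}
\end{equation}
uniformly in $m=|w|$.

In a collar along the rim of each cap we have $-g_j\cdot\partial_\vartheta\omega_j\ge c$, whatever the other directions are; compare Eq.~\eqref{eq:evan}. Let $\varrho(\vartheta)\in[0,1]$ be a smooth function supported in the collar and equal to $1$ on the rim. Put $X_j=(1-\varrho)g_j-\varrho\,\partial_\vartheta\omega_j$. Then $X_j\cdot g_j\ge c|g_j|^2$ and $|X_j|\le C|g_j|$.

We deform the contour to $\tilde\omega_j=\exp_{\omega_j}(\ii\epsilon X_j)$, using the exponential map of the sphere. The deformation can be made with each rim $\vartheta=\vartheta_1-\ii\epsilon$ held fixed, so Stokes' theorem produces no boundary term. For small $\epsilon$, Taylor's formula and Eq.~\eqref{eq:coercive} give on the new contour
\[
\Imag\Phi\ge c\|g\|^2,\quad |\Phi-L_w|\le C\|g\|^2,\quad
|\Psi-\Psi_w|\le C\sqrt m\,\|g\|,\quad |\Xi-\Xi_w|\le\tfrac14\Xi_w+C\|g\|^2 .
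\]
The last estimate uses that each term $\xi$ of $\Xi$ satisfies $|\nabla\xi|^2\le C\xi$ at real points.

Since $|\zeta|+\rho^2+\sigma=o(k)$, the exponential in Eq.~\eqref{eq:model} is bounded by $\ee^{-ck\|g\|^2}$ times the right side of Eq.~\eqref{eq:weights}. The Jacobian matrix is banded with bounded entries, so its determinant is at most $C^m$. By Eq.~\eqref{eq:coercive} the integral of $\ee^{-ck\|g\|^2}$ is at most $(C/k)^m$, which compensates the prefactors.
\end{proof}

In particular there is a constant $C_0\ge2$ such that
\begin{equation}
|\ln\tilde Z|\le1\qquad\text{if }\rho=0\text{ and }\Imag\zeta\ge C_0 .\label{eq:conv}
\end{equation}

\subsection{Accuracy of the expansion}

\begin{lemma}\label{lem:compare}
Let $(a,r)\in U$ be real and $|\Real\zeta|\le2n^6$. Then $\ln Z-\ln\tilde Z=O(\ee^{-k^{\beta_3}})$ for $H/2\le\Imag\zeta\le3H/2$, and $|\ln Z|\le2$ for $C_0+1\le\Imag\zeta\le H$.
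\end{lemma}

\begin{proof}
We prove the first claim for $|\Real\zeta|\le3n^6$. Choose $\beta_3<\mu_0<\mu<1/3$ and put $\tau_0=k^{\mu_0-1}$. By Eqs.~\eqref{eq:evan} and \eqref{eq:crude}, the part of Eq.~\eqref{eq:tw} in which some $\tau_j$ exceeds $\tau_0$ is $O(\ee^{CHm-ck^{\mu_0}})$. The same holds for Eq.~\eqref{eq:model}, since $|\Imag\sqrt{v\cdot v}|\le|\Imag v|$ for complex vectors $v$.

On the remaining part, consider the difference between $f$ and its main term as a function of the two polar angles. It is $O(\ee^{-ck^\mu})$ for real angles, by Lemma~\ref{lem:one}, and $O(\ee^{Ck^{\mu_0}})$ within distance $2\tau_0$ of them. The two-constants theorem, applied in each angle, shows that it is $O(\ee^{-ck^\mu})$ within distance $\tau_0$. Replacing the factors one at a time, we get
\[
|t_w-\tilde t_w|\le\ee^{CHm-ck^{\mu_0}} .
\]
We use this for $m\le k^{\mu_0}/n^3$. For longer words both weights are $O(\ee^{-cHm})$, by Eqs.~\eqref{eq:apriori} and \eqref{eq:weights}. Summation over $w$ proves the first claim.

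For the second claim use circles around $\Real\zeta+\ii H$. As $Z$ has no zeros in the upper half-plane, Eq.~\eqref{eq:apriori} and the Borel--Carath\'eodory inequality give $|\ln Z|\le k^{p_0+1}$ at radius $H-C_0$. The first claim applies at radius $H/2$. By Eq.~\eqref{eq:conv} and Hadamard's three-circles theorem,
\[
|\ln Z-\ln\tilde Z|\le\exp(Cn-ck^{\beta_3}/H)\le1
\]
up to radius $H-C_0-1$.
\end{proof}

\section{Decoupling of the symmetric orbits}\label{sec:pin}

In this section $\sigma=\sigma_0$ and $0\le\rho\le2\rho_0$, where $\rho_0=An$ and $A$ is a large constant chosen below. By Eq.~\eqref{eq:weights}, $\sigma$ suppresses class I. The parameter $\rho$ amplifies each reflection on $B_0$, which lifts the zeros of many cycles in $\cP$ into the half-plane where the sum over class III converges.

\begin{lemma}\label{lem:cycle}
For each $w\in\cP$ there is a function $Z_w$, holomorphic for $|\zeta|\le n^7$, with the following properties.

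(i) For $\Imag\zeta\ge H/2$, $\ \ln Z_w=-\sum_{l\ge1}\tilde t_{w^l}/l+O(\ee^{-ck})$.

(ii) For $\Imag\zeta\ge0$, $\ \ln|Z_w|\le\min\{Cn^4,\ C^{|w|}\ee^{-L_w\Imag\zeta+\rho\Psi_w}\}$.

(iii) $Z_w$ has a zero at distance $O(1)$ from $\ii\rho\Psi_w/L_w$. The constant does not depend on $A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cl}, $m=|w|\le Cn$, $\Psi_w\le4$, and $\Xi$ vanishes to second order on the orbit. Let $u_j\in\mathbb R^2$ be normal coordinates at $\omega_j^c$.

In the deformed integral for $\tilde t_{w^l}$, restrict all variables to $|u_j|\le\eta$, with $\eta$ small and fixed. Then interpolate linearly between the deformation field $\epsilon X_j$ and the radial field $-u_j$. The Hessian of $\Phi$ is uniformly negative definite, so $\Imag\Phi\ge c\|u\|^2$ during the interpolation. The discarded part and the boundary terms are therefore
\[
O\big(\ee^{-ck}(k^{Cm}\ee^{-L_w\Imag\zeta})^l\big).
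\]
The final contour is the product of the discs $(1-\ii)u_j$. The integral over it is $\tr G^l$, where $G$ is a product of $m$ integral operators. We define $Z_w=\det(1-G)$, which gives (i).

To describe $G$, let $y_j$ be the midpoint of the $j$th flight and write
\[
\Phi=\sum_j\big[\omega_j\cdot(y_j-z_j)-\omega_{j-1}\cdot(y_{j-1}-z_j)-R_j|\Delta_j|\big].
\]
On the orbit, the gradients of the $j$th bracket are $\ell_j\omega_j/2$ and $\ell_{j-1}\omega_{j-1}/2$. Each bracket is concave, so on the spheres it is stationary with uniformly negative definite Hessian. After the scaling $u=v/\sqrt k$ we thus have
\[
G=\ee^{\ii(k+\zeta)L_w+\rho\Psi_w}\,G_m\cdots G_1 .
\]
The kernels $G_j(v,v')$ are defined for $|v|,|v'|\le\eta\sqrt k$. They extend holomorphically to distance $1$ from these discs, with the bound $C\ee^{-c(|v|^2+|v'|^2)}$. For $|v|,|v'|\le n$,
\begin{equation}
G_j(v,v')=-\frac{R_j}{2\pi}\,\ee^{-Q_j(v,v')}\big(1+O(k^{-c})\big),\label{eq:gauss}
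\end{equation}
with real quadratic forms $c\le Q_j\le C$. Here we used $\sigma_0/k=k^{s-1}$.

Approximate $G_j$ by Taylor polynomials of degree $T$ in $v$, on $O(T)$ small squares covering $|v|\le\sqrt T$. This approximation has rank $O(T^3)$ and error $O(\ee^{-cT})$. Hence the $l$th singular value of $G$ is at most
\[
C^m\ee^{-L_w\Imag\zeta+\rho\Psi_w}\,\ee^{-cl^{1/3}} .
\]
The prefactor is at most $k^C$ for $\Imag\zeta\ge0$, and Weyl's inequality for determinants gives (ii).

For (iii), extend the kernels by zero and insert Eq.~\eqref{eq:gauss} in their product. The region in which some $|v_j|>n$ contributes $O(C^m\ee^{-cn^2})$. So
\[
G_m\cdots G_1=q_w\big(G^0+o(1)\big)
\]
in norm, where $\ln|q_w|=O(m)$ and $G^0$ has a kernel $\ee^{-Q^0(v,v')}$ with $c\le Q^0\le C$. Neither $q_w$ nor $G^0$ depends on $\zeta$ or $\rho$.

Such operators $G^0$ form a compact family. By the Perron--Frobenius theorem for positive kernels, each has a simple leading eigenvalue $\mu^0\asymp1$. Hence $G$ has an eigenvalue
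\[
\ee^{\ii(k+\zeta)L_w+\rho\Psi_w}\,q_w\mu^0\,(1+o(1))
\]
that is holomorphic in $\zeta$. By Rouch\'e's theorem it takes the value $1$ within $O(m/L_w)=O(1)$ of $\ii\rho\Psi_w/L_w$.
\end{proof}

Let $Z_{\rm III}$ be the factor of $\tilde Z$ that comes from class III, and put
\[
Z^\sharp=Z_{\rm III}\prod_{w\in\cP}Z_w .
\]
By Lemmas~\ref{lem:cl}(ii) and \ref{lem:weights}, we have $|\ln Z_{\rm III}|\le1$ for $\Imag\zeta\ge\gamma_2\rho/n+C_0$. In that half-plane $Z^\sharp$ is holomorphic, and Lemmas~\ref{lem:cl}(i) and \ref{lem:cycle}(ii) give
\begin{equation}
\ln|Z^\sharp|\le k^{\beta_2+o(1)} .\label{eq:up}
\end{equation}
For $\Imag\zeta\ge H/2$, Eqs.~\eqref{eq:scales} and \eqref{eq:weights} and Lemma~\ref{lem:cycle}(i) give
\begin{equation}
Z^\sharp=1+o(1),\qquad \tilde Z-Z^\sharp=O(\ee^{-k^{\beta_3}}).\label{eq:sharp}
\end{equation}

At a larger, but still bounded, height $C_1$ the bound \eqref{eq:up} improves. Cycles with $L_w\ge\beta n/h$ have $\rho\Psi_w\le8An\le CL_w$, so for large $C_1$ the second bound in Lemma~\ref{lem:cycle}(ii) is summable over them. There are at most $k^{\beta+o(1)}$ shorter cycles. Thus
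\begin{equation}
\ln|Z^\sharp|\le k^{\beta+o(1)}\qquad(\Imag\zeta\ge C_1).\label{eq:up2}
\end{equation}

Finally let $\rho=\rho_0$ and $y_*=\gamma_2A+C_0$. Since $\gamma_1>\gamma_2$, we can fix $A$ so large that Lemmas~\ref{lem:cl}(iii) and \ref{lem:cycle}(iii) provide $k^{\beta_1-o(1)}$ zeros of $Z^\sharp$ with $|\Real\zeta|\le C$ and $y_*+3\le\Imag\zeta\le Cn$.

Apply Jensen's formula to the disc with center $\ii H$ and radius $H-y_*-1$. Each of these zeros contributes at least $1/H$. So there is a point $\zeta_0$ on the circle with
\begin{equation}
\ln|Z^\sharp(\zeta_0)|\ge k^{\beta_1-o(1)},\qquad y_*+1\le\Imag\zeta_0\le H/2 ,\label{eq:low}
\end{equation}
where the last inequality follows from Eq.~\eqref{eq:sharp}.

\section{Results}\label{sec:res}

\subsection{Filtering by length}

The functions $Z$, $\tilde Z$ and $Z^\sharp$ have been compared far above the real axis. To use the comparison further down, we extract from them the terms of total orbit length close to $T$. Let $\chi(\zeta)=\exp[-\cosh(\zeta/n^3)]$ and
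\[
\langle F\rangle_T=\int_{\ii H-n^6}^{\ii H+n^6}F(\zeta)\,\chi(\zeta)\,\ee^{-\ii T\zeta}\,\dd\zeta,\qquad
T_0:=k^{(\beta+\beta_1)/2}\le T\le T_1:=k^{(\beta_2+\beta_3)/2}.
\]
For $|\Imag\zeta|\le H$ we have $|\chi|\le1$, and $|\chi|\le\exp(-\ee^{n^3}/4)$ if also $|\Real\zeta|=n^6$. Suppose that $F$ is holomorphic, with $\ln|F|\le k^C$, down to a height $y\ge-H$. Shifting the contour then gives
\begin{equation}
|\langle F\rangle_T|\le2n^6\ee^{Ty}\max_{\Imag\zeta=y,\ |\Real\zeta|\le n^6}|F|+\ee^{-k^2}.\label{eq:shift}
\end{equation}
Since $HT_1=o(k^{\beta_3})$, a change of $F$ by $O(\ee^{-k^{\beta_3}})$ on the original contour changes $\langle F\rangle_T$ by $o(\ee^{-DT})$ for every fixed $D$. In this sense $\langle\tilde Z\rangle_T$ agrees with $\langle Z^\sharp\rangle_T$ for $\sigma=\sigma_0$, and with $\langle Z\rangle_T$ for real parameters.

Define
\[
V=\max_{T_0\le T\le T_1}\frac1T\ln|\langle\tilde Z\rangle_T| .
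\]
The series for $\ln\tilde Z$ converges uniformly on the contour when $0\le\rho\le2\rho_0$ and $0\le\sigma\le2\sigma_0$. So $V$ is upper semicontinuous, and it is subharmonic in each of the two complex parameters \eqref{eq:complex}.

\begin{lemma}\label{lem:V}
There is a constant $C_2$ such that, for all real parts $(a,r)\in U$:

(i) $V\le C_2$ if $\rho=0$ and $0\le\sigma\le2\sigma_0$;

(ii) $V\le C_2$ if $\sigma=\sigma_0$ and $0\le\rho\le2\rho_0$;

(iii) $V\ge0$ if $\sigma=\sigma_0$ and $\rho=\rho_0$.
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from Eq.~\eqref{eq:shift}, combined with Eqs.~\eqref{eq:conv} and \eqref{eq:up2}, respectively. For (iii) we start from
\[
\int_{T_0}^{T_1}\langle Z^\sharp\rangle_T\,\ee^{\ii T\zeta_0}\,\dd T
=\int_{\ii H-n^6}^{\ii H+n^6}Z^\sharp\chi\,\frac{\ee^{-\ii T_0(\zeta-\zeta_0)}-\ee^{-\ii T_1(\zeta-\zeta_0)}}{\ii(\zeta-\zeta_0)}\,\dd\zeta .
\]
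The term with $T_0$ is $O(n^6\ee^{HT_0})$. In the term with $T_1$ we move the contour to the height $\Imag\zeta_0-1$. The new integral is $o(1)$ by Eq.~\eqref{eq:up}. The residue has modulus $2\pi|\chi(\zeta_0)Z^\sharp(\zeta_0)|\ge\exp(k^{\beta_1-o(1)})$ by Eq.~\eqref{eq:low}, and it dominates both errors. As $|\ee^{\ii T\zeta_0}|\le1$, some $T$ has $|\langle Z^\sharp\rangle_T|\ge2$. For this $T$ we have $|\langle\tilde Z\rangle_T|\ge1$.
\end{proof}

\subsection{Returning to real spheres}

Let a function be nonnegative and lower semicontinuous on a closed square, and superharmonic inside. Its value at the center is then at least a universal constant times its mean over the middle half of any side, because harmonic measure has a density bounded below there.

We apply this twice to $C_2-V$. The first square lies in the complex position variable, at $\sigma=\sigma_0$, and corresponds to $0\le\rho\le2\rho_0$. By Lemma~\ref{lem:V}(ii) and (iii), the mean of $C_2-V$ over the middle half of its real side is bounded.

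At each point of this half we take a second square, in the complex radius variable, corresponding to $0\le\sigma\le2\sigma_0$. Lemma~\ref{lem:V}(i) applies to it. We conclude that the mean of the nonnegative function $C_2-V$ is at most $C$ over every \emph{real} rectangle with sides $\rho_0/k$ and $\sigma_0/k$ in a compact part of $U$.

Both sides tend to zero. By Chebyshev's inequality, every fixed closed square $S\subset U$ therefore satisfies
\begin{equation}
|\{(a,r)\in S:\ V<-D\}|\le\frac CD\,|S|\label{eq:cheb}
\end{equation}
for large $k$, with $C$ independent of $S$ and of $D>0$.

\subsection{Counting resonances}

Fix $D$ and real parameters with $V\ge-D$. Then $|\langle Z\rangle_T|\ge\frac12\ee^{-DT}$ for some $T\in[T_0,T_1]$. Equation~\eqref{eq:shift} with $y=-D-1$ yields a point $\zeta_1$ with
\begin{equation}
\Imag\zeta_1=-D-1,\qquad|\Real\zeta_1|\le n^6,\qquad\ln|Z(\zeta_1)|\ge T_0/2 .\label{eq:growth}
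\end{equation}

We show that this growth requires many zeros. Put $\zeta_*=\Real\zeta_1+\ii(C_0+3)$ and $D'=|\zeta_1-\zeta_*|$, and let $W>2D'$. Let $\zeta^{(1)},\dots,\zeta^{(N)}$ be the zeros of $Z$ in $|\zeta-\zeta_*|\le W$. In this disc write
\[
Z=P\ee^{F},\qquad P(\zeta)=\prod_{j=1}^N\frac{\zeta-\zeta^{(j)}}{\zeta_*-\zeta^{(j)}} .
\]
We have $|P|\ge1$ at radius $2W$, so $\Real F\le k^{p_0}$ by Eq.~\eqref{eq:apriori} and the maximum principle. Lemma~\ref{lem:compare} gives $|F(\zeta_*)|\le2$, and the Borel--Carath\'eodory inequality gives $|F|\le Ck^{p_0}$ at radius $W/2$.

By Lemma~\ref{lem:compare} again, no zero lies within distance $2$ of $\zeta_*$, and $|F|\le2+N$ at radius $1$. The three-circles theorem and the bound $\ln|P(\zeta_1)|\le N\ln(1+D')$ now give
\[
\ln|Z(\zeta_1)|\le C(1+N)\,k^{\,p_0\ln D'/\ln(W/2)} .
\]
Choose $W$ so large that the exponent is less than $(\beta_1-\beta)/2$. Then Eq.~\eqref{eq:growth} forces $N\ge k^\beta n^7$. All these resonances have imaginary part greater than $-W$ and real part within $2n^6$ of $k$.

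Now let $k$ range over $[K/2,3K/4]$. By Eq.~\eqref{eq:cheb} and Fubini's theorem, outside a set $E_K\subset S$ of measure at most $2C|S|/D$, the conclusion just reached holds for at least half of these $k$. Each resonance is counted for a set of $k$ of measure $O(\ln^6K)$. So outside $E_K$, for large $K$,
\[
N_W(K)\ge cK^{1+\beta}\ln K\ge K^{1+\beta}.
\]
Covering $Q$ by finitely many such squares and taking $D$ large proves part (a) of the theorem.

For part (b) fix $D=4C$. Let $E\subset U$ be the set of parameters for which $N_W(K)<K^{1+\beta}$ for all large integers $K$. By Fatou's lemma, $|E\cap S|\le|S|/2$ for every closed square $S\subset U$. Lebesgue's density theorem shows that $E$ has measure zero. Finitely many neighborhoods $U$ cover $Q$, and the proof is complete. \qed

\subsection{Configurations}

The smallest systems covered consist of four spheres. For example, take spheres of radius $R$ on the corners of a square of side $d>2\sqrt2R$, with a diagonal as axis, and vary one of the spheres on that diagonal. Square pyramids and octahedra of well-separated spheres give non-planar examples.

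To compare with Ref.~\cite{EMW}, let $B_1,\dots,B_4$ have radius $R$ and sit on a regular tetrahedron of edge $d\ge4R$. The axis joins the midpoints of two opposite edges. Every sufficiently small ball $B_0$ on the axis near the center is admissible, and $h,\lambda$ are the constants of the four-sphere repeller itself.

Flights are at least $d-2R$ long, and $L_w=\Phi(\omega^c)\le|w|d$. Angles of incidence are at most $\phi_{\max}=\pi/6+\arcsin(2R/d)$. Just after a reflection, an unstable wave front has curvatures at most $2/(R\cos\phi_{\max})+1/(d-2R)$. It follows that
\begin{equation}
\frac{\ln3}{d}\le h\le\frac{\ln3}{d-2R},\qquad
\lambda\le\frac1{d-2R}\ln\Big(2+\frac{2(d-2R)}{R\cos\phi_{\max}}\Big).\label{eq:tetra}
\end{equation}
For the ratios $d/R=6,8,10$ tested in Ref.~\cite{EMW}, these formulas give $hR>0.183,\ 0.137,\ 0.109$ and $\lambda R<0.666,\ 0.490,\ 0.395$. In all three cases the theorem therefore holds with the bound $N_W(k)\ge k^{1.12}$.

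The orbit bouncing between two spheres shows that the bound on $\lambda$ is asymptotically sharp. Hence
\begin{equation}
\beta_0\sim\frac{\ln3}{2\ln(d/R)}\qquad(d/R\to\infty).\label{eq:asym}
\end{equation}

\subsection{Discussion}

The exponent $d_{\rm H}$ tested in Ref.~\cite{EMW} is the critical exponent of sums of powers of \emph{areas}. For large $d/R$ there are about $3^m$ regions of level $m$, each of area $(d/R)^{-2m}\ee^{O(m)}$. So $d_{\rm H}$ has the same asymptotics \eqref{eq:asym}, and $\beta_0/d_{\rm H}\to1$. For widely separated spheres our lower bound thus approaches the exponent that was compared with the semiclassical data.

This does not mean that the bound is sharp. Areas scale as squares of diameters, so the dimension $d_*$ of the four-sphere repeller that enters the upper bound of Ref.~\cite{NSZ} is asymptotically $2d_{\rm H}$. We obtain about half of it, and we do not prove the full fractal Weyl law.

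There are three further limitations. The width $W$ is not explicit. For a fixed system the bound is obtained along a sequence of wave numbers. Finally, the tetrahedron without the fifth sphere is not covered, because its twofold axes pass through no sphere.

\section{Summary and outlook}\label{sec:sum}

We have shown that hard spheres in three dimensions can have at least $k^{1+\beta}$ resonances in a strip of fixed width, with an explicit $\beta>0$ determined by the classical dynamics. The statement concerns the exact poles of the resolvent and holds for almost every member of a two-parameter family of round obstacles. Apart from the twofold axis, it requires only the absence of eclipses.

The two terms in $\beta_0$ have different origins. The value $1/3$ comes from the creeping waves neglected in Sec.~\ref{sec:det}. The value $h/(h+2\lambda)$ comes from requiring that the exponent $\sigma_0\delta^2$, which suppresses class I, exceed the number of decoupled orbits. A finer treatment of class I might raise it to $h/(2\lambda)$. Reaching $d_*$, or removing the symmetry, appears to need a different mechanism.

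\begin{thebibliography}{99}
\bibitem{Weyl} H. Weyl, Math. Ann. \textbf{71}, 441 (1912).
\bibitem{Sj90} J. Sj\"ostrand, Duke Math. J. \textbf{60}, 1 (1990).
\bibitem{LSZ} W. T. Lu, S. Sridhar, and M. Zworski, Phys. Rev. Lett. \textbf{91}, 154101 (2003).
\bibitem{SK} J. R. Schmidt and R. Ketzmerick, \emph{Resonance states of the three-disk scattering system}, arXiv:2308.12783.
\bibitem{EMW} A. Ebersp\"acher, J. Main, and G. Wunner, \emph{Fractal Weyl law for three-dimensional chaotic hard-sphere scattering systems}, arXiv:1008.0718.
\bibitem{NSZ} S. Nonnenmacher, J. Sj\"ostrand, and M. Zworski, Ann. of Math. \textbf{179}, 179 (2014), arXiv:1105.3128.
\bibitem{Vac} L. Vacossin, \emph{Improved fractal Weyl upper bound in obstacle scattering}, arXiv:2301.11077.
\bibitem{Cun} T. Cunningham, \emph{Improved fractal Weyl bounds matching improved spectral gaps for hyperbolic surfaces and open quantum maps}, arXiv:2602.20392.
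\bibitem{Soa} L. Soares, \emph{Resonance counting and spectral gaps for hyperbolic surfaces via Fourier decay}, arXiv:2610.17276.
\bibitem{NZ} S. Nonnenmacher and M. Zworski, Commun. Math. Phys. \textbf{269}, 311 (2007).
\bibitem{Ik83} M. Ikawa, J. Math. Kyoto Univ. \textbf{23}, 127 (1983).
\bibitem{Ge} C. G\'erard, M\'em. Soc. Math. France \textbf{31} (1988).
\bibitem{Pe02} V. Petkov, Asymptot. Anal. \textbf{30}, 81 (2002).
\bibitem{CP} Y. Chaubet and V. Petkov, \emph{Dynamical zeta functions for billiards}, arXiv:2201.00683.
\bibitem{Pe26} V. Petkov, \emph{Length spectrum of periodic rays for billiard flow}, arXiv:2602.03610.
\bibitem{Chr} T. Christiansen, Commun. Math. Phys. \textbf{259}, 711 (2005); T. Christiansen and P. D. Hislop, Math. Res. Lett. \textbf{12}, 821 (2005).
\bibitem{Des} G. A. Deschamps, Electron. Lett. \textbf{7}, 684 (1971).
\bibitem{Dev} R. L. Devaney, Trans. Amer. Math. Soc. \textbf{218}, 89 (1976).
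\bibitem{Ik88} M. Ikawa, Ann. Inst. Fourier \textbf{38}(2), 113 (1988).
\bibitem{PS} V. Petkov and L. Stoyanov, \emph{Geometry of the Generalized Geodesic Flow and Inverse Spectral Problems}, 2nd ed. (Wiley, 2017).
\bibitem{HWG} M. Henseler, A. Wirzba, and T. Guhr, Ann. Phys. (N.Y.) \textbf{258}, 286 (1997).
\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances} (AMS, 2019), Chap.~4.
\bibitem{Nu} H. M. Nussenzveig, Ann. Phys. (N.Y.) \textbf{34}, 23 (1965).
\bibitem{BLR} C. Bardos, G. Lebeau, and J. Rauch, Invent. Math. \textbf{90}, 77 (1987).
\bibitem{Ol} F. W. J. Olver, Philos. Trans. R. Soc. London A \textbf{247}, 328 (1954).
\bibitem{Sj82} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque \textbf{95} (1982), Secs.~2 and 9.
\end{thebibliography}

\end{document}
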